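\documentclass{amsart}

\usepackage[paperheight=11in, paperwidth=8.5in, margin=1.25in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\be}{\mathbf e}
\newcommand{\by}{\mathbf y}
\newcommand{\imp}{\texorpdfstring{$\implies$}{=>}}

\title[Two notions of total positivity for isotropic flags]{A short proof of the comparison of Lusztig and Pl\"ucker positivity in types B and C}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barkley, Boretsky, Eur, and Gao determined the partial flag varieties of $\operatorname{Sp}_{2n}$ and $\operatorname{SO}_{2n+1}$ on which Lusztig positivity is the same as positivity of the Pl\"ucker coordinates. We give a short proof of their theorem that assumes no result from the theory of total positivity. Agreement of the two notions comes from a connectedness argument. Every failure is detected by one orthogonality relation, which holds on Lusztig nonnegative isotropic subspaces.
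\end{abstract}

\maketitle

\section{Introduction}

Write $[m]=\{1,\dotsc,m\}$. A subspace of $\RR^N$ is \emph{positive} (resp.\ \emph{nonnegative}) if it is the column span of a matrix of full column rank whose maximal minors are all positive (resp.\ nonnegative). A flag is \emph{Pl\"ucker positive} (resp.\ \emph{Pl\"ucker nonnegative}) if each of its members is positive (resp.\ nonnegative). Lusztig \cite{Lus94,Lus98} defined another notion of positivity for flags, by means of a parametrization. For flags in $\RR^N$, Bloch and Karp \cite{BK23} proved that the two notions agree exactly when the dimensions of the members are consecutive. This paper concerns isotropic flags.

\medskip
Fix $n\geq 2$, and let $N=2n$ (type $C_n$) or $N=2n+1$ (type $B_n$). Put $\bar j=N+1-j$, and equip $\RR^N$ with the form
\[
\langle v,w\rangle=\sum_{j=1}^N(-1)^j\,v_j\,w_{\bar j}.
\]
The subgroup $G\subset SL_N(\RR)$ preserving it is $\operatorname{Sp}_{2n}$ in type C and $\operatorname{SO}_{2n+1}$ in type B. For a nonempty subset $K\subseteq[n]$, let
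\[
X_K:=\{\text{flags $L_\bullet=(L_k)_{k\in K}$ of isotropic subspaces of $\RR^N$ with $\dim L_k=k$}\}.
\]
This is the variety called $\operatorname{SpFl}_{K;2n}$ or $\operatorname{SOFl}_{K;2n+1}$ in \cite{BBEG24}. We write $X_K^{\Delta>0}$ and $X_K^{\Delta\geq0}$ for its Pl\"ucker positive and nonnegative parts, and $X_K^{>0}$ and $X_K^{\geq0}$ for its Lusztig positive and nonnegative parts, which are recalled in Section~\ref{sec:pinning}. We reprove the following theorem of Barkley, Boretsky, Eur, and Gao \cite[Theorem A]{BBEG24}.

\begin{maintheorem}\label{thm:main}
In type $C_n$ with $n\geq2$, and in type $B_n$ with $n\geq3$, the following conditions on a nonempty $K\subseteq[n]$ are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $X_K^{>0}=X_K^{\Delta>0}$,
\item $X_K^{\geq0}=X_K^{\Delta\geq0}$, and
\item $K=\{k,k+1,\dotsc,n\}$ for some $k\in[n]$.
\end{enumerate}
In type $B_2$, conditions (1) and (2) hold for every $K$.
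\end{maintheorem}

Besides linear algebra, the proof uses only the Bruhat decomposition and invariance of domain. For complete flags, we show that the Pl\"ucker positive part is connected and that the Lusztig positive part is open and closed in it; (3)$\implies$(1) follows quickly. For (2)$\implies$(3), we use a necessary condition for a single isotropic subspace $L$ to be Lusztig nonnegative (Proposition~\ref{prop:obstruction}): if the $i$-th coordinate vanishes on $L$ and $\be_{\bar i}\notin L$, then truncating a vector of $L$ at position $i$ gives a vector of $L^\perp$. Three examples that violate this condition cover every $K$ in both types. They also show slightly more than the theorem asks, since the failure is always visible on one member of the flag.

\subsection*{Previous works}
The case $K=\{n\}$ of type C is due to Karpman \cite{Kar18}. The main proof of (3)$\implies$(1) in \cite{BBEG24} reduces to type A. It relies on the theorem of Bloch and Karp, the parametrizations of Marsh and Rietsch \cite{MR04}, a comparison of reduced words for $G$ and $GL_N$, and a formula for the Pl\"ucker coordinates of $L^\perp$. For complete flags, the reduction can also be made by quoting Lusztig's results on folding \cite[\S8.8]{Lus94}. The converse in \cite{BBEG24} is divided into three cases in each type, and rests on three separate non-extension lemmas and a counterexample from \cite{BK23}. None of these results is needed here.

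We do borrow several ideas. Lusztig proved that the positive part of $G/B$ is a connected component of the intersection of two opposite big cells \cite[\S8]{Lus94}; Steps 1 and 3 of Proposition~\ref{prop:complete} are a direct rendering of the standard argument for this. The flow $g_t$ below appears in \cite[\S5.9]{Lus94} and \cite{GKL19}. Its use to pass between positive and nonnegative flags follows \cite[\S3]{BK23}, and Lemma~\ref{lem:cut}(a) is a form of \cite[Lemma 2.12]{BK23}. The plan of disproving (2) with a flag that has no nonnegative refinement comes from \cite{BK23,BBEG24}. Our second example is taken from \cite[\S5]{BBEG24}, and our third modifies an example there so that its middle coordinate vanishes. To our knowledge, Proposition~\ref{prop:obstruction} and the first example, which handles all $k\leq n-2$ at once, are new.

\subsection*{Organization}
Section~\ref{sec:pinning} fixes the pinnings, and Section~\ref{sec:signs} contains two sign computations. Section~\ref{sec:positive} proves (3)$\implies$(1)$\implies$(2). Section~\ref{sec:negative} proves (2)$\implies$(3) and treats type $B_2$.

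\section{Pinnings and Bruhat cells}\label{sec:pinning}

\subsection{Notation}
Let $\be_1,\dotsc,\be_N$ be the standard basis and $\be_1^*,\dotsc,\be_N^*$ the coordinate functions. The subspaces $E_j=\operatorname{span}(\be_1,\dotsc,\be_j)$ satisfy $E_j^\perp=E_{N-j}$. Abbreviate $X=X_{[n]}$, and let $\pi_K\colon X\to X_K$ be the projection. We extend each $F_\bullet\in X$ to a complete flag of $\RR^N$ by setting $F_0=0$ and $F_{N-j}=F_j^\perp$ for $0\leq j\leq n$. This extension is continuous and $G$-equivariant.

Let $B\subset G$ be the upper triangular subgroup and $U\subset G$ the lower unitriangular subgroup. Then $X=G/B$ is a compact manifold of dimension $r:=n^2$, with base point $E_\bullet$. The Weyl group $W$ consists of the permutations of $[N]$ that commute with $j\mapsto\bar j$. It has simple reflections $s_1,\dotsc,s_n$ and length function $\ell$, and its longest element $w_0\colon j\mapsto \bar j$ has length $r$.

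\subsection{Lusztig's positive part}
For $j\in[N-1]$, let $f_j$ be the matrix that sends $\be_j$ to $\be_{j+1}$ and kills the other basis vectors. A combination $\sum c_jf_j$ and its transpose lie in the Lie algebra of $G$ whenever $c_j=c_{N-j}$ for all $j$. The negative simple root subgroups of $G$ are
\[
y_i(a):=\exp\big(a(f_i+f_{N-i})\big),\qquad i\in[n],\ a\in\RR .
\]
These are the maps $y_i$ in the pinnings of \cite{BBEG24}, up to a positive rescaling of the parameter of $y_n$, which does not affect the sets defined below. Fix a reduced expression $w_0=s_{i_1}\dotsm s_{i_r}$, and put
\[
\by(a):=y_{i_1}(a_1)\dotsm y_{i_r}(a_r)\in U\qquad\text{for }a\in\RR^r .
\]
Lusztig's semigroup $G^{>0}$ is by definition the product of $\by(\RR_{>0}^r)$ with a nonempty subset of $B$, and the positive part of a flag variety is the image of $G^{>0}$. Thus
\[
X^{>0}=\by(\RR^r_{>0})E_\bullet,\qquad X_K^{>0}=\pi_K(X^{>0}),\qquad X_K^{\geq0}=\overline{X_K^{>0}},
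\]
with closure taken in the Euclidean topology. Since $X$ is compact, $X_K^{\geq0}=\pi_K(X^{\geq0})$.

\subsection{Bruhat cells}
We use two standard facts about split groups \cite[\S14, \S21]{Bor91}.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} One has $G=\bigsqcup_{w\in W}BwB=\bigsqcup_{w\in W}UwB$, and $u\mapsto uE_\bullet$ is a homeomorphism from $U$ onto an open subset of $X$.
\item\label{B2} If $a_1,\dotsc,a_m$ are nonzero, then $y_{j_1}(a_1)\dotsm y_{j_m}(a_m)$ lies in a cell $BwB$ with $\ell(w)\leq m$, and $\ell(w)=m$ if $s_{j_1}\dotsm s_{j_m}$ is reduced.
\end{enumerate}
The second is the multiplication rule for double cosets, applied to $y_j(a)\in Bs_jB$ for $a\neq0$.

\begin{lem}\label{lem:bigcells}
Every $F_\bullet\in X^{\Delta>0}$ equals $uE_\bullet$ for some $u\in U\cap Bw_0B$.
\end{lem}

\begin{proof}
By \ref{B1}, write $F_\bullet=uvE_\bullet=bwE_\bullet$ with $u\in U$, $b\in B$, and $v,w\in W$. Left multiplication by a lower (resp.\ upper) triangular matrix rescales the minor of an $N\times k$ matrix in its first (resp.\ last) $k$ rows. Both minors are nonzero for $F_k$, so $v([k])=[k]$ and $w([k])=\{\bar1,\dotsc,\bar k\}$ for all $k\in[n]$. Hence $v=1$ and $w=w_0$.
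\end{proof}

\section{Signs of Pl\"ucker coordinates}\label{sec:signs}

For $S=\{j_1<\dotsb<j_k\}$, put $\be_S=\be_{j_1}\wedge\dotsb\wedge\be_{j_k}$. A \emph{Pl\"ucker vector} of a subspace is the wedge product $\xi=\sum_S\xi_S\be_S$ of one of its bases. It determines the subspace, and the coordinates $\xi_S$ are the maximal minors of the basis. Positivity of a subspace is an open condition, and nonnegativity is a closed one. Define a one-parameter subgroup of $G$ by
\[
g_t:=\exp(t\tau),\qquad\text{where}\quad \tau=\sum_{j=1}^{N-1}(f_j+f_j^{\mathsf T}).
\]

\begin{lem}\label{lem:flow}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $L$ is a nonnegative subspace and $t>0$, then $g_tL$ is positive.
\item If $F_\bullet\in X^{\geq0}$, then $F_k$ is nonnegative for every $0\leq k\leq N$.
\end{enumerate}
\end{lem}

\begin{proof}
As a derivation of $\bigwedge^k\RR^N$, the matrix $f_j$ sends $\be_S$ to $\be_{(S\setminus\{j\})\cup\{j+1\}}$ if $j\in S$ and $j+1\notin S$, and to $0$ otherwise. No signs occur. So $\tau$ acts as the adjacency matrix of a graph on the $k$-subsets of $[N]$. The graph is connected, as every subset can be moved to $[k]$ by lowering one element at a time. Hence $g_t$ acts on $\bigwedge^k\RR^N$ by a matrix with positive entries, which gives (a). Likewise, $\by(a)$ acts by a matrix with nonnegative entries when $a\in\RR^r_{>0}$, so $\by(a)E_k$ is nonnegative for every $k$. Taking limits gives (b).
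\end{proof}

Next we cut by coordinate hyperplanes. Suppose that $M$ has Pl\"ucker vector $\xi$ and that $\be_i^*$ does not vanish on $M$. Choose a basis of $M$ in which all vectors but the first lie in $\ker\be_i^*$. Expanding minors along row $i$ shows that $M\cap\ker\be_i^*$ has a Pl\"ucker vector $\eta$ with
\begin{equation}\label{eq:cut}
\eta_S=(-1)^{|S\cap[i-1]|}\,\xi_{S\cup\{i\}}\quad\text{if }i\notin S,\qquad \eta_S=0\quad\text{if }i\in S.
\end{equation}
For $v\in\RR^N$, write $v_{<i}:=v_1\be_1+\dotsb+v_{i-1}\be_{i-1}$.

\begin{lem}\label{lem:cut}
Let $M$ be a nonzero nonnegative subspace.
\begin{enumerate}[label=(\alph*)]
\item $M$ contains a nonnegative subspace of codimension one.
\item If $L=M\cap\ker\be_i^*$ is nonnegative and $L\neq M$, then $v_{<i}\in L$ for all $v\in L$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take the least $i$ such that $\be_i^*$ does not vanish on $M$. Then no $S$ with $\eta_S\neq0$ meets $[i-1]$, so the signs in \eqref{eq:cut} are all $+1$.

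For (b), the nonzero $\xi_{S\cup\{i\}}$ all have one sign, and so do the nonzero $\eta_S$. By \eqref{eq:cut}, the sign $(-1)^{|S\cap[i-1]|}$ is then the same for all $S$ with $\eta_S\neq0$. This says that $\eta$ is an eigenvector of the map $D$ that negates the first $i-1$ coordinates. So $DL=L$, and $v_{<i}=\frac12(v-Dv)\in L$.
\end{proof}

\section{Complete flags and the proof of (3)\imp(1)\imp(2)}\label{sec:positive}

The arguments of this section apply in both types for all $n\geq2$.

\subsection{Proof of (1)\imp(2)}
The set $X_K^{\Delta\geq0}$ is closed, and by Lemma~\ref{lem:flow}(a) each of its points $L_\bullet$ is the limit, as $t\to0^+$, of the points $g_tL_\bullet\in X_K^{\Delta>0}$. So it is the closure of $X_K^{\Delta>0}$, and (2) follows from (1) by taking closures. \qed

\subsection{Complete flags}

\begin{prop}\label{prop:complete}
We have $X^{>0}=X^{\Delta>0}$.
\end{prop}

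\begin{proof}
We show that the nonempty set $X^{>0}$ is open and closed in $X^{\Delta>0}$, and that $X^{\Delta>0}$ is connected.

\smallskip\noindent\textbf{Step 1: $X^{>0}$ is open in $X$.}
Suppose that $\by(a)=\by(b)$ for distinct $a,b\in\RR_{>0}^r$, and let $p$ be the first index with $a_p\neq b_p$. Cancelling on the left gives
\[
y_{i_p}(a_p-b_p)\,y_{i_{p+1}}(a_{p+1})\dotsm y_{i_r}(a_r)=y_{i_{p+1}}(b_{p+1})\dotsm y_{i_r}(b_r).
\]
By \ref{B2}, the two sides lie in Bruhat cells of different lengths, a contradiction. So by \ref{B1}, the map $a\mapsto\by(a)E_\bullet$ is a continuous injection of $\RR_{>0}^r$ into the $r$-dimensional manifold $X$. Its image is open by invariance of domain.

\smallskip\noindent\textbf{Step 2: $X^{>0}\subseteq X^{\Delta>0}$.}
Let $F_\bullet\in X^{>0}$. For small $t>0$, the flag $g_{-t}F_\bullet$ lies in $X^{>0}$ by Step 1, so it is Pl\"ucker nonnegative by Lemma~\ref{lem:flow}(b). Then $F_\bullet=g_t(g_{-t}F_\bullet)$ is Pl\"ucker positive by Lemma~\ref{lem:flow}(a).

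\smallskip\noindent\textbf{Step 3: $X^{>0}$ is closed in $X^{\Delta>0}$.}
Let $F_\bullet\in X^{\Delta>0}$ be the limit of a sequence $\by(a^{(m)})E_\bullet$ with $a^{(m)}\in\RR^r_{>0}$. Write $F_\bullet=uE_\bullet$ as in Lemma~\ref{lem:bigcells}, so that $\by(a^{(m)})\to u$ by \ref{B1}. The entries just below the diagonal of $\by(a)$ add up to $2(a_1+\dotsb+a_r)$, so the sequence $a^{(m)}$ is bounded. Passing to a subsequence, we get $u=\by(a)$ with $a\in\RR_{\geq0}^r$. If some $a_p$ were zero, then \ref{B2} would put $u$ in a cell of length less than $r$, whereas $u\in Bw_0B$. Hence $F_\bullet\in X^{>0}$.

\smallskip\noindent\textbf{Step 4: $X^{\Delta>0}$ is connected.}
For $t>0$, the matrix $d_t=\operatorname{diag}(1,t,\dotsc,t^{N-1})$ rescales the form, so it acts on $X$. It multiplies the Pl\"ucker coordinate $\xi_S$ by $t^{\sum_{j\in S}(j-1)}$, and among $k$-subsets this exponent is least only at $S=[k]$. So for $F_\bullet\in X^{\Delta>0}$, the flags $d_tF_\bullet$ are Pl\"ucker positive and tend to $E_\bullet$ as $t\to0$. By Lemma~\ref{lem:flow}(a), the path $t\mapsto g_{1-t}\,d_tF_\bullet$ for $0<t\leq1$, extended by continuity to $t=0$, joins $g_1E_\bullet$ to $F_\bullet$ inside $X^{\Delta>0}$.
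\end{proof}

\subsection{Proof of (3)\imp(1)}

\begin{cor}\label{cor:extend}
If $X_K^{\Delta>0}\subseteq\pi_K(X^{\Delta\geq0})$, then (1) holds.
\end{cor}

\begin{proof}
Proposition~\ref{prop:complete} gives $X_K^{>0}=\pi_K(X^{\Delta>0})\subseteq X_K^{\Delta>0}$. Conversely, let $L_\bullet\in X_K^{\Delta>0}$. For small $t>0$, the flag $g_{-t}L_\bullet$ is still Pl\"ucker positive, so it equals $\pi_K(F_\bullet)$ for some $F_\bullet\in X^{\Delta\geq0}$. Then $L_\bullet=\pi_K(g_tF_\bullet)$, and $g_tF_\bullet\in X^{\Delta>0}$ by Lemma~\ref{lem:flow}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (3)$\implies$(1)]
Let $K=\{k,\dotsc,n\}$ and $L_\bullet\in X_K^{\Delta>0}$. Lemma~\ref{lem:cut}(a) provides nonnegative subspaces $L_k\supset L_{k-1}\supset\dotsb\supset L_1$, and they are isotropic because $L_k$ is. So Corollary~\ref{cor:extend} applies.
\end{proof}

\section{An obstruction, three examples, and the proof of (2)\imp(3)}\label{sec:negative}

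\subsection{The obstruction}

\begin{prop}\label{prop:obstruction}
Let $L\in X_{\{k\}}^{\geq0}$ and $i\in[N]$. If $\be_i^*$ vanishes on $L$ and $\be_{\bar i}\notin L$, then
\[
\langle v_{<i},w\rangle=0\qquad\text{for all }v,w\in L.
\]
\end{prop}

\begin{proof}
Choose $F_\bullet\in X^{\geq0}$ with $F_k=L$. Since $\ker\be_i^*=\be_{\bar i}^\perp$ and $\be_{\bar i}\notin L$, the function $\be_i^*$ does not vanish on $L^\perp=F_{N-k}$. So there is a $j$ with $k\leq j<N-k$ such that $\be_i^*$ vanishes on $F_j$ but not on $F_{j+1}$. Both subspaces are nonnegative by Lemma~\ref{lem:flow}(b). For $v\in L\subseteq F_j$, Lemma~\ref{lem:cut}(b) now gives $v_{<i}\in F_j\subseteq L^\perp$.
\end{proof}

\subsection{Proof of (2)\imp(3)}

\begin{prop}\label{prop:examples}
Assume the type is not $B_2$, and let $1\leq k<n$. There is a flag $L_\bullet\in X_{[n]\setminus\{k+1\}}^{\Delta\geq0}$ whose member $L_k$ does not lie in $X_{\{k\}}^{\geq0}$.
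\end{prop}

\begin{proof}
By Lemma~\ref{lem:cut}(a), we only need to construct the members of dimension at least $k$. In each case, $L_k$ will violate Proposition~\ref{prop:obstruction}.

\smallskip\noindent\textbf{Case (i): $k\leq n-2$, in either type.}
Take any $F_\bullet\in X^{\Delta>0}$, for instance $g_1E_\bullet$. Set
\[
L_k=F_{k+2}\cap\ker\be_2^*\cap\ker\be_3^*,\qquad L_j=F_j\quad\text{for }k+2\leq j\leq n.
\]
Let $\xi$ be a positive Pl\"ucker vector of $F_{k+2}$, and apply \eqref{eq:cut} with $i=2$ and then with $i=3$. The two signs cancel. So $L_k$ has dimension $k$, and its Pl\"ucker coordinate at $S$ is $\xi_{S\cup\{2,3\}}>0$ if $S$ avoids $2$ and $3$, and is zero otherwise. In particular, $L_k$ is nonnegative.

Among the $k$-subsets of $[N]\setminus\{2,3\}$, one contains $1$, one contains $N$, and one omits $N-1$. Hence there are $v,w\in L_k$ with $v_1\neq0$ and $w_N\neq0$, and $\be_{\bar2}=\be_{N-1}\notin L_k$. Take $i=2$: we have $\langle v_{<2},w\rangle=-v_1w_N\neq0$.

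\smallskip\noindent\textbf{Case (ii): $k=n-1$, in type C.}
Let $v=\be_{n-1}+\be_{n+2}$ and $L_k=E_{n-2}+\RR v$. This subspace is isotropic and nonnegative. Take $i=n+1$: the function $\be_i^*$ vanishes on $L_k$, the vector $\be_{\bar i}=\be_n$ is not in $L_k$, and $\langle v_{<i},v\rangle=\langle\be_{n-1},\be_{n+2}\rangle\neq0$.

\smallskip\noindent\textbf{Case (iii): $k=n-1$, in type B.}
Here $n\geq3$. Let $L_k=E_{n-3}+\RR v+\RR w$, where $v$ and $w$ are supported on the seven middle coordinates $n-2,\dotsc,n+4$ and are given there by
\[
\begin{bmatrix}v\\ w\end{bmatrix}=
\begin{bmatrix}
1&1&0&0&0&-1&-1\\
0&1&1&0&1&1&0
\end{bmatrix}.
\]
Both vectors lie in $E_{n-3}^\perp$, and $\langle v,v\rangle=\langle v,w\rangle=\langle w,w\rangle=0$, so $L_k$ is isotropic. The nonzero columns make angles $0,\frac\pi4,\frac\pi2,\frac\pi2,\frac{3\pi}4,\pi$ with the first axis, in that order. So all $2\times2$ minors are nonnegative, and $L_k$ is nonnegative. Take $i=\bar i=n+1$: the function $\be_i^*$ vanishes on $L_k$, so $\be_{\bar i}\notin L_k$, and $\langle v_{<i},w\rangle=\langle\be_{n-2}+\be_{n-1},w\rangle=\pm1$.
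\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (2)$\implies$(3)]
If (3) fails, then some $k\in K$ satisfies $k<n$ and $k+1\notin K$. Take the flag of Proposition~\ref{prop:examples} and keep the members whose dimensions lie in $K$. The result is in $X_K^{\Delta\geq0}$. It is not in $X_K^{\geq0}$, because $X_K^{\geq0}$ projects into $X_{\{k\}}^{\geq0}$.
\end{proof}

\subsection{Type \texorpdfstring{$B_2$}{B2}}
By Section~\ref{sec:positive}, it remains only to prove (1) for $K=\{1\}$. Let $v\in\RR^5$ be an isotropic vector with positive entries, so that $v_2v_4-v_1v_5=v_3^2/2$. The rows of
\[
\begin{bmatrix}
v_1&v_2&v_3&v_4&v_5\\
0&0&0&v_1&v_2
\end{bmatrix}
\]
span an isotropic plane containing $v$. The minor in the last two columns is $v_3^2/2$, and every other $2\times2$ minor is zero or a product of entries of $v$. So the plane is nonnegative, and Corollary~\ref{cor:extend} gives (1). This completes the proof of Theorem~\ref{thm:main}. \qed

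\end{document}
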